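\documentclass[twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{\left\vert#1\right\rangle}
\newcommand{\bra}[1]{\left\langle#1\right\vert}
\newcommand{\off}[1]{\left\Vert#1\right\Vert_{\rm off}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathbf{1}}

\begin{document}

\title{On the number of auxiliary photons needed to distinguish
non local product states with linear optics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carollo et al.~\cite{cpsz} proved that the nine non local product states
of Bennett et al., carried by two photons, cannot be identified with
certainty using linear optics, conditional measurements and auxiliary
photons. We determine how closely certainty can be approached with $n$
auxiliary photons. The optimal error probability and the optimal failure
probability of unambiguous discrimination are both $e^{-\Theta(n)}$, and
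the same holds for the Bell states. The lower bound allows any number of
modes and of measurement stages. The upper bound comes from an explicit
scheme that performs any measurement or gate on unencoded photonic qudits,
and improves exponentially on the known failure probability of order $1/n$.
We also show that $1/n$ cannot be beaten if the input is detected in a
single pass. For the Bell states this bound is $1/(n+2)$, which proves that
Grice's analyzer is optimal among all static ones.
\end{abstract}

\maketitle

\section{Introduction}

Photonic protocols such as teleportation rely on joint measurements, and
these are hard to perform because photons do not interact. Linear elements
and photon counters cannot separate the four Bell states with
certainty~\cite{vaidman,lcs}. Carollo, Palma, Simon and
Zeilinger~\cite{cpsz} found the same obstruction for a basis with no
entanglement at all, the ``domino'' states of Bennett et
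al.~\cite{bennett}:
\begin{align}
\ket{\psi_0}&=\ket2\ket2,\nonumber\\
\ket{\psi_{\pm1}}&=\ket1(\ket1\pm\ket2)/\sqrt2,\nonumber\\
\ket{\psi_{\pm2}}&=\ket3(\ket2\pm\ket3)/\sqrt2,\label{domino}\\
\ket{\psi_{\pm3}}&=(\ket2\pm\ket3)\ket1/\sqrt2,\nonumber\\
\ket{\psi_{\pm4}}&=(\ket1\pm\ket2)\ket3/\sqrt2.\nonumber
\end{align}
Here each qutrit is one photon in three modes. Their theorem allows
auxiliary photons and conditional measurements. It was extended to general
states of fixed photon number by Carollo and Palma~\cite{cp}, and reduced to
simple criteria by van Loock and L\"utkenhaus~\cite{vll}, who asked for the
trade-off between resources and performance.

These theorems exclude an error which is exactly zero. They leave open
whether, with a fixed number of photons, the error can be made as small as
we like by using more and weaker measurement stages. Such limits are known
to be powerful in related problems~\cite{tsl}.

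On the constructive side, $n$ auxiliary photons give a failure probability
of order $1/n$, either by the teleportation of Knill, Laflamme and Milburn
(KLM)~\cite{klm} or by the static Bell analyzers of Grice~\cite{grice} and
of Ewert and van Loock~\cite{evl}; see~\cite{kumar} for recent work on
these. If unheralded errors are accepted one can reach
$1/n^2$~\cite{franson}. Exponentially small failure is known for inputs that
are already encoded in many photons~\cite{klm,lee,reiss}, and certainty for
input photons that already carry additional
entanglement~\cite{kwiat,laha}. Neither applies to bare states such
as~(\ref{domino}). As for limits, a static Bell analyzer with no auxiliary
photons fails with probability at least $1/2$~\cite{cl}. Olivo and
Grosshans~\cite{og} obtained a bound of order $1/n$ for interferometers that
preserve polarization.

In this paper we find the true dependence on $n$, which is exponential. We
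prove that no apparatus of the kind considered in~\cite{cpsz} has error
below $e^{-C(n+1)}$, and we construct one which never errs and fails with
probability $e^{-\Omega(n)}$. Conditional measurements are essential for
this. Without them we prove a bound of order $1/n$ for every interferometer.

\section{The setup}\label{setup}

The input consists of $K$ photons, each in its own set of $m\ge2$ modes. We
collect the $Km$ annihilation operators in a vector $a$. The state is drawn
uniformly from an orthonormal basis $\{\psi_i\}$ of the input space, whose
dimension is $D=m^K$. For the states~(\ref{domino}) $K=2$ and $m=3$. For the
Bell states $K=m=2$.

The apparatus is the cascade of~\cite{cpsz}. There is a finite but arbitrary
number of auxiliary modes, in any state with \emph{mean} photon number at
most $n$. At each stage a passive interferometer acts on the surviving modes
and the photons in one output are counted. The interferometer may depend on
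all previous counts, and may realize any unitary matrix~\cite{reck}. At the
end the apparatus names a state or declares failure. All components are
ideal and, as in~\cite{cpsz,klm,grice}, the preparation of the auxiliary
state is not counted as a cost.

Let $\epsilon(n)$ be the infimum, over all cascades, of the probability of
not naming the right state. Let $f(n)$ be the infimum of the failure
probability over the unambiguous cascades, those which never name a wrong
state. Clearly $\epsilon(n)\le f(n)$.

We call a cascade \emph{single pass} if it starts with one interferometer
and the counting of a fixed set of its outputs, the other outputs having no
component on the input modes. Any cascade may follow. This class contains
every static analyzer, and every scheme that starts with KLM teleportation
of all input modes. Let $f_1(n)$ be the analogue of $f(n)$ for this class.

Our main result is that, for the states~(\ref{domino}) and for the Bell
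states, there is a constant $C$ such that for all $n\ge0$
\begin{equation}\label{main}
e^{-C(n+1)}\le\epsilon(n)\le f(n)\le K\,2^{-\lfloor n/(192Km^4)\rfloor}.
\end{equation}
In contrast,
\begin{equation}\label{single}
f_1(n)\ge\begin{cases}
\dfrac{2}{9(n+2)}&\text{for the states (\ref{domino})},\\[3mm]
\dfrac{1}{n+2}&\text{for the Bell states}.
\end{cases}
\end{equation}
The upper bound in~(\ref{main}) holds for every basis. The lower bounds use
only one property of the basis, to which we now turn.

\section{Every input mode disturbs the states}\label{rigid}

For $\alpha\in\mathbb C^{Km}$ let $X(\alpha)$ be the operator
$(\alpha\cdot a)^\dagger(\alpha\cdot a)$ compressed to the input space. It
was observed in~\cite{vll} that for both of our bases $X(\alpha)$ is
diagonal only if $\alpha=0$. We need a quantitative form of this fact. Here
and below matrix elements refer to the basis $\{\psi_i\}$. For Hermitian $X$
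define
\begin{align*}
\off X&=\sum_{i\ne j}|X_{ij}|,\\
\nu(X)&=\min\{\tr F:\ F\ge0,\ F-X\text{ diagonal}\}.
\end{align*}
Choosing $F$ diagonally dominant gives $\nu(X)\le\off X$. There are also two
simple lower bounds:
\begin{itemize}
\item[(i)] $\nu(X)\ge2\sum|X_{ij}|$, summed over any family of disjoint
pairs $\{i,j\}$, because $F_{ii}+F_{jj}\ge2|F_{ij}|$;
\item[(ii)] $\nu(X)\ge\tr YX$ for any Hermitian $Y\le\id$ with zero
diagonal, because $\tr YX=\tr YF\le\tr F$.
\end{itemize}
The property we need is that for some $\kappa>0$
\begin{equation}\label{kappa}
\nu(X(\alpha))\ge\kappa|\alpha|^2\qquad\text{for all }\alpha.
\end{equation}
For two photons $X(\alpha)=\ket x\bra x\otimes\id+\id\otimes\ket y\bra y$,
with $|x|^2+|y|^2=|\alpha|^2$.

\emph{Bell states}: we can take $\kappa=1$. For $x\neq0$, use (ii) with
$Y=(2\ket x\bra x/|x|^2-\id)\otimes\id$. This gives $\nu\ge2|x|^2$. In the
same way $\nu\ge2|y|^2$.

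\emph{States}~(\ref{domino}): we can take $\kappa=1/3$. Put
\[
\Delta_x=\bigl||x_1|^2-|x_2|^2\bigr|+\bigl||x_2|^2-|x_3|^2\bigr|,
\]
and define $\Delta_y$ likewise. We have
$2\,\mathrm{Re}\bra{\psi_{+1}}X\ket{\psi_{-1}}=|y_1|^2-|y_2|^2$, and
similarly for the other three pairs $\psi_{\pm k}$. Hence (i) gives
$\nu\ge\Delta_x+\Delta_y$. The operator
$Y=(e^{i\theta}\ket1\bra3+\mathrm{h.c.})\otimes\id$ has zero diagonal, so
(ii) with the best $\theta$ gives $\nu\ge6|x_1x_3|$. Therefore
\[
|x|^2\le3\min(|x_1|^2,|x_3|^2)+2\Delta_x\le\nu/2+2\Delta_x .
\]
Adding the same inequality for $y$ we obtain $|\alpha|^2\le3\nu$.

\section{A single pass cannot do better than $1/n$}

Consider an unambiguous single pass apparatus, and suppose first that it has
exactly $N$ auxiliary photons. The modes counted in the first stage are
\begin{equation}\label{dt}
d_t=\alpha_t\cdot a+(\text{auxiliary operators}),
\end{equation}
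and by the definition of a single pass $\sum_t|\alpha_t|^2=Km$. Let $E_k$ be
the positive operator on the input space which gives the probability of the
counts $k=(k_t)$. The first moment of $k_t$ is
\begin{equation}\label{moment}
\sum_kk_tE_k=X(\alpha_t)+\text{const}\cdot\id ,
\end{equation}
since the cross terms in $d_t^\dagger d_t$ change the number of photons in
the input modes.

Let $F_k\ge0$ be the part of $E_k$ which ends in failure. An outcome that
names $\psi_i$ never occurs for the other states, so its operator is
proportional to $\ket{\psi_i}\bra{\psi_i}$. Thus $E_k-F_k$ is diagonal, and
by~(\ref{moment}) the operator $\sum_kk_tF_k$ is admissible in the
definition of $\nu(X(\alpha_t))$. Summing over $t$ and using
$\sum_tk_t\le N+K$ we get
\[
\kappa Km\le\sum_t\nu(X(\alpha_t))\le(N+K)\sum_k\tr F_k .
\]
The last sum is $D$ times the failure probability.

A general auxiliary state acts as the mixture of its components of fixed
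$N$, because the input photon number is fixed and the apparatus commutes
with the total photon number. Each component is again unambiguous. By
convexity of $1/(N+K)$,
\begin{equation}
f_1(n)\ge\frac{\kappa Km}{D\,(n+K)},
\end{equation}
which gives~(\ref{single}). For the Bell states and $n=0$ this is the bound
of~\cite{cl}. Grice's analyzer uses $n=2^r-2$ photons and fails with
probability $2^{-r}$~\cite{grice}. It is therefore exactly optimal for every
$r$, without the restriction on the interferometer made in~\cite{og}.

\section{Conditional measurements make the failure exponentially small}
\label{scheme}

We will now prove the upper bound in~(\ref{main}). Fix an integer
$\ell\ge1$. We will move the state of all the input photons into \emph{one}
auxiliary photon $R$, losing each of them with probability less than
$2^{-\ell}$. Any measurement on $R$ then requires just an interferometer and
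detectors.

The transfer uses unreliable gates, and a gate which breaks counts the mode
on which it acts. The idea is to apply the gates only to modes whose
counting reveals nothing about the input. We create a tiny supply of such
modes, at a tiny risk, and then double it repeatedly at no risk. Weak
tapping combined with adaptive detection has been used for other purposes
in~\cite{tsl,bleed}.

\subsection{The auxiliary state}

The photon $R$ occupies $2^{mK}$ modes, labelled by one string
$s\in\{\pm1\}^m$ for each input photon. Its state space is thus a product of
$K$ factors, and every unitary on it is an interferometer. The input photons
are treated one after the other, so we describe one of them and its factor
of $R$. We write its state as $\sum_ja_j^\dagger\ket0\otimes x_j$, where the
vectors $x_j$ describe everything else and $\sum_j\|x_j\|^2=1$.

Let $L=32m^2-1$. For $\sigma=\pm1$ a \emph{program} is the $L$ photon state
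\[
\ket{t(\sigma)}=\frac1{\sqrt{L+1}}\sum_{j=0}^L\sigma^j
\ket{1^j0^{L-j}}\ket{0^j1^{L-j}} .
\]
For $\sigma=1$ this is the teleportation resource of~\cite{klm}, and the
sign turns teleportation into a gate in the manner of~\cite{gc}. The
auxiliary state is
\begin{equation}\label{aux}
2^{-m/2}\sum_s\ket s_R\bigotimes_{i=1}^m\ket{t(s_i)}^{\otimes6m\ell}.
\end{equation}
In appendix~\ref{appA} we check two facts. First, one copy of $t(s_i)$ gives
a \emph{gate of type} $i$ on any mode with at most one photon. With
probability $L/(L+1)$ the gate multiplies the one photon component by $s_i$.
Otherwise it \emph{breaks}, and its effect is to count the mode. These
probabilities do not depend on the state, and we know which case has
occurred. Second, unused programs can be removed without disturbing
anything else.

Until a count finds the photon, the state between gates is therefore
proportional to
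\[
\sum_s\ket s_R\ket{\text{unused programs}}\sum_e e^\dagger\ket0\otimes A_e(s),
\]
where $e$ runs over the modes that the photon may occupy. We call $A_e$ the
amplitude of mode $e$. A beam splitter divides an amplitude $\sqrt{u+u'}A$
into $\sqrt uA$ and $\sqrt{u'}A$, and run backwards it merges them, leaving
the other port empty. We refer to $u$ and $u'$ as weights.

\subsection{Modes that can be counted safely}

We say that $m$ modes form a \emph{balanced group} if their amplitudes are
\[
\sqrt u\,g_j(s)\,x_j,\qquad j=1,\dots,m,
\]
where the $g_j$ are \emph{distinct} monomials in the signs (products of
subsets of the $s_i$, with $1$ allowed). The vectors
$\ket{g_j}=2^{-m/2}\sum_sg_j(s)\ket s_R$ are then orthonormal.

Apply a discrete Fourier transform to such a group. If the photon is found
in output $l$, and the unused programs are removed, what remains is
\begin{equation}\label{done}
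\sum_je^{2\pi ijl/m}\ket{g_j}\otimes x_j .
\end{equation}
This is the input state written in a known orthonormal basis of $R$, so the
transfer is complete.

We can thus \emph{flip} a balanced group by $s_i$ without any risk. We
Fourier transform it and apply a gate of type $i$ to each output. If no gate
breaks we undo the transform, and every $g_j$ has become $s_ig_j$. If some
gate breaks we count all the remaining outputs. Then either the photon is
found, and we have~(\ref{done}) with $g_j$ or $s_ig_j$, or the whole group
is erased and all other amplitudes are unchanged.

\subsection{Doubling the supply}

For each $j$ we keep a \emph{raw} mode with amplitude $\sqrt{q_j}\,x_j$ and
a \emph{stock} mode with amplitude $\sqrt{p_j}\,s_jx_j$, where $p_j+q_j=1$.
Let $\mu=\min_jp_j$. Initially $\mu=0$. If we reach $\mu=1$ the stock is a
balanced group which surely contains the photon, and counting its Fourier
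modes completes the transfer.

The following step converts weight $2u$ of raw mode $i$ into stock, using
the other stock modes as a catalyst.
\begin{enumerate}
\item Split off weight $u$ from raw mode $i$ and from each stock mode
$j\ne i$. The monomials are $1$ and the $s_j$, so this group is balanced.
Flip it by $s_i$. The monomials become $s_i$ and the $s_is_j$.
\item Merge member $i$ into stock mode $i$, and replace it by a further
weight $u$ of raw mode $i$. The monomials are now $1$ and the $s_is_j$, so
the group is again balanced. Flip it by $s_i$. The monomials become $s_i$
and the $s_j$.
\item Merge all members into their stock modes.
\end{enumerate}
If no gate breaks, $p_i$ has grown by $2u$ and the other $p_j$ are
unchanged. If a gate breaks we abandon the step. Unless the transfer has
been completed, one group of weight $u$ has then been erased. No $p_j$ has
dropped by more than $u$, and $p_j+q_j=1-u$ \emph{for every} $j$.
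Normalizing the state restores $p_j+q_j=1$ and does not decrease any $p_j$.

A \emph{growth round} performs this step for $i=1,\dots,m$, with
$u=\frac12\min(\mu,q_i)$ and $\mu$ taken at the start of the round. It stops
after the first step in which a gate breaks. Unless the transfer is
completed, the new value of $\mu$ satisfies
\begin{equation}\label{walk}
\mu'\ge\begin{cases}
\min(2\mu,1)&\text{if no gate breaks},\\
\mu/2&\text{otherwise}.
\end{cases}
\end{equation}

To get started we use a \emph{seed round}. We split off weight $2^{-\ell}$
from each raw mode $j$ and apply a gate of type $j$ to it. If no gate breaks
we have a stock with $\mu=2^{-\ell}$. Otherwise we count all the modes that
were split off. With probability $2^{-\ell}$ the photon is found and we
declare failure. If it is not found we are back at the initial state, and we
try again.

\subsection{The failure probability}

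We run seed rounds until one succeeds and growth rounds afterwards. If the
transfer is not complete after $3\ell$ rounds in all, we declare failure. A
round uses at most $2m$ gates of each type, so~(\ref{aux}) contains enough
programs. Call a round bad if a gate breaks in it. Whatever happened before,
this has probability at most $2m^2/(L+1)=1/16$.

The probability of failing in a seed round is at most
$2^{-\ell}\sum_{r\ge1}16^{-r}=2^{-\ell}/15$. If fewer than $\ell$ rounds are
bad, the successful seed is followed by at least $2\ell$ doublings and fewer
than $\ell$ halvings, and by~(\ref{walk}) we reach $\mu=1$ in time. The
probability of $\ell$ or more bad rounds is at most
\[
\binom{3\ell}{\ell}16^{-\ell}\le\Bigl(\frac{27}{64}\Bigr)^{\ell}
\le\frac{27}{32}\,2^{-\ell}.
\]
As $1/15+27/32<1$, each photon is lost with probability less than
$2^{-\ell}$, for every input state. In all other cases its transfer is
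exact. The total number of auxiliary photons is
\[
6Km^2\ell L+1\le192Km^4\ell-K ,
\]
and the upper bound in~(\ref{main}) follows.

The same scheme performs gates. Give $R$ a further label, maximally
entangled with $K$ additional output photons. After the transfer apply any
unitary $V$ to the stored state, and make a Bell measurement between the
stored state and the new label. Both operations act on the single photon
$R$. Up to known single photon corrections, they teleport $V\ket\psi$ to the
output photons. Hence any unitary on $K$ photonic qudits can be applied with
heralded failure at most $K2^{-\ell}$, using at most $192Km^4\ell$ auxiliary
photons.

Finally, if we simply apply one gate of type $j$ to each whole input mode
$j$, with $L$ now arbitrary, we get a single pass scheme. It uses $KmL+1$
photons and fails with probability at most $Km/(L+1)$. The order $1/n$
in~(\ref{single}) is therefore attained for the states~(\ref{domino}) too.

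\section{It is impossible to do better than an exponential}\label{lower}

We will now prove the lower bound in~(\ref{main}) for any basis
satisfying~(\ref{kappa}). As in the study of local
measurements~\cite{bennett,childs}, we interrupt the protocol and show that
the states have already lost some orthogonality. The difficulty is that
auxiliary photons can hide a click caused by the input, as they do in
section~\ref{scheme}. But hiding it takes auxiliary clicks at each scale of
the coupling, and $n$ photons can cover only $O(n)$ scales. We will
interrupt at a scale that is not covered.

\subsection{Overlaps imply errors}

Let $\mathcal H$ be a set of partial records of counts, none of which
extends another. Let $E_h$ be the operator on the input space which gives
the probability of $h$. Write $E_h=\sum_oE_{h,o}$ according to the final
answer $o$, which may be ``failure''. Let $\epsilon_i$ be the probability of
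not naming $\psi_i$ when it is the input, and $\epsilon$ the average of the
$\epsilon_i$.

For $i\ne j$, positivity and the Cauchy--Schwarz inequality give
\[
\sum_{h,\,o\ne i}|(E_{h,o})_{ij}|\le\sqrt{\epsilon_i},\qquad
\sum_h|(E_{h,i})_{ij}|\le\sqrt{\epsilon_j}.
\]
Summing over $i\neq j$,
\begin{equation}\label{err}
\sum_{h\in\mathcal H}\off{E_h}\le2D^2\sqrt\epsilon .
\end{equation}

\subsection{A quiet scale}

We may assume that the cascade is defined for every record and eventually
counts all modes. We purify the auxiliary state with a system on which
nothing acts. Pulling the interferometers back to the input, the mode
counted at step $t$ has the form~(\ref{dt}) and is determined by the earlier
counts $k_1,\dots,k_{t-1}$. Along any record these modes are orthonormal.
The weight
\[
W_t=\sum_{t'\le t}|\alpha_{t'}|^2
\]
therefore grows from $0$ to $Km$, and is known before step $t$.

Let $P_0$ be the distribution of the record when the input modes are
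\emph{empty}. Under $P_0$ the total count has mean at most $n$. Let
$\rho\le1/4$ be a constant to be fixed later, and put
$J=\lceil(n+1)/\rho\rceil$.

Replace each detector by a balanced splitter with $Q$ outputs, followed by
$Q$ detectors whose counts are added. This changes neither the performance
nor $n$, and makes $|\alpha_t|^2\le1/Q$. If $N$ photons are counted in all,
two of them share a detector with probability at most $\min(1,N^2/Q)$. We
can thus take $Q\ge4\rho^{-J}$ so large that
\begin{equation}\label{multi}
P_0(\text{some }k_t\ge2)\le\rho .
\end{equation}

For $i\ge1$ let \emph{zone} $i$ consist of the steps with
$\rho^{i+1}<W_t\le\rho^i$. Zones are traversed in order of decreasing $i$.
Let $N_i$ be the number of photons counted in zone $i$. We call $z$
\emph{quiet} for a record if
\[
N_{z+l}\le l\qquad\text{for all }l\ge0 .
\]
Zone $i$ violates this condition only for $i-N_i<z\le i$. The number of
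values of $z$ which are not quiet is thus at most $\sum_iN_i$. Averaging
over $z=1,\dots,J$, we find a fixed $z$ with
\begin{equation}\label{quiet}
P_0(z\text{ is not quiet})\le n/J\le\rho .
\end{equation}
Put $w=\rho^z\ge\rho^J$. Along any record the sum of the $|\alpha_t|^2$ over
zone $z$ is at most $w$, and at least $w-1/Q-\rho w\ge w/2$.

\subsection{The first click at the quiet scale}

Let $\mathcal H$ be the set of partial records $h=(k_1,\dots,k_t)$ such that
\begin{itemize}
\item every count is $0$ or $1$;
\item zone $z+l$ contains at most $l$ clicks, for each $l\ge1$;
\item step $t$ is the first click in zone $z$.
\end{itemize}
This set is finite, and none of its members extends another. For
$h\in\mathcal H$ let $\alpha_h=\alpha_t$, and let $h^0$ be $h$ with its last
count replaced by $0$.

By~(\ref{multi}) and~(\ref{quiet}), with probability at least
$1-2\rho\ge1/2$ under $P_0$ all counts are $0$ or $1$ and $z$ is quiet. In
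that case every step of zone $z$ ends a partial record of the form $h^0$.
Hence
\begin{equation}\label{mass}
\frac w4\le\sum_{h\in\mathcal H}P_0(h^0)\,|\alpha_h|^2\le w .
\end{equation}

In appendix~\ref{appB} we show that such a click acts almost as it would
with no auxiliary photons:
\begin{equation}\label{key}
\sum_{h\in\mathcal H}\off{E_h-P_0(h^0)X(\alpha_h)}\le C_0\sqrt\rho\,w .
\end{equation}
The constant $C_0$ depends only on the basis, and not on $\rho$, $n$ or the
apparatus. We now fix $\rho$ so that $C_0\sqrt\rho\le\kappa/8$.
From~(\ref{kappa}), (\ref{mass}) and~(\ref{key}) we get
$\sum_h\off{E_h}\ge\kappa w/8$. Then~(\ref{err}) yields
\begin{equation}
\epsilon\ge\Bigl(\frac{\kappa\,\rho^{J}}{16D^2}\Bigr)^2\ge e^{-C(n+1)},
\end{equation}
which completes the proof of~(\ref{main}).

A controlled-NOT gate followed by single photon measurements is a Bell
measurement. The failure probability of that gate therefore obeys the same
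lower bound, and it too is $e^{-\Theta(n)}$ at best.

\section{Conclusions}

We have replaced the no-go theorem of~\cite{cpsz} by a law which is tight up
to the constant in the exponent. To identify the states~(\ref{domino}), or
the Bell states, except with small probability $\delta$, it is necessary and
sufficient to use $\Theta(\log1/\delta)$ auxiliary photons. In particular no
limit of ever finer cascades reaches certainty with bounded mean photon
number. Unambiguous single pass schemes need $\Theta(1/\delta)$ photons, so
conditional measurements give an exponential saving.

We have not optimized the constants, and they are large. For the Bell states
the upper bound in~(\ref{main}) falls below $1/(n+2)$ only when $n$ is of
order $10^5$. It remains open to find the best exponent, the smallest $n$ at
which conditional measurements beat Grice's analyzer, and the effect of
loss.

\appendix

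\section{}\label{appA}

Here we verify the properties of the programs used in section~\ref{scheme}.
The calculation is that of~\cite{klm}, with the sign $\sigma$ carried along.

Let mode $0$ contain $b\in\{0,1\}$ photons. Apply the Fourier transform of
order $L+1$ to it and to the first $L$ modes of $\ket{t(\sigma)}$, and count
these $L+1$ modes. Let $k_0,\dots,k_L$ be the counts and $k$ their sum. Only
the term $j=k-b$ of the program contributes.

Suppose $1\le k\le L$, which has probability $L/(L+1)$ for either $b$.
Before the transform the occupied modes were $1,\dots,k$ if $b=0$, and
$0,\dots,k-1$ if $b=1$. These patterns differ by a cyclic shift. The two
amplitudes of the observed counts thus differ only by the phase
$\exp[\pm2\pi i\sum_llk_l/(L+1)]$, which is known and can be corrected. In
the second half of the program, mode $k$ holds $b$ photons and becomes the
output of the gate. The other modes are in a number state independent of $b$
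and $\sigma$, and are discarded. The remaining factor is
$\sigma^{k-b}=\sigma^k\sigma^b$. For $\sigma=s_i$ the factor $s_i^k$ is
removed by phase shifters on the modes of $R$, and $s_i^b$ is the desired
gate.

The outcome $k=0$ occurs only for $b=0$, and $k=L+1$ only for $b=1$. Each
has probability $1/(L+1)$ given that value of $b$. The second half of the
program is left in a known number state, and the dependence on $\sigma$ is a
known power which is removed as before. These outcomes therefore amount to
counting mode $0$, with probability $1/(L+1)$.

To remove an unused program we count all its modes. The outcome $j$ has
amplitude $\sigma^j/\sqrt{L+1}$, whose sign is again corrected on $R$.

\section{}\label{appB}

Here we prove~(\ref{key}). The constants implied by $O(\cdot)$ depend only
on the basis.

Let $\pi_h(\xi)$ be the probability of $h$ when the input modes are in the
coherent state of amplitude $\xi\in\mathbb C^{Km}$. This function is the
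normally ordered symbol of the operator that gives the probability of $h$.
In other words, if in multi-index notation
\[
\pi_h(\xi)=\sum_{\beta,\beta'}c_{\beta\beta'}(h)\,\bar\xi^{\beta}\xi^{\beta'},
\]
then on the input space
\begin{equation}\label{normal}
E_h=\sum_{|\beta|=|\beta'|\le K}c_{\beta\beta'}(h)\,
(a^\dagger)^{\beta}a^{\beta'} .
\end{equation}
We will estimate these coefficients.

Fix $\xi$ with $|\xi|\le1$ and let $\lambda$ be real. The input
$\lambda\xi$ displaces mode $d_t$ by $\lambda b_t$, where
$b_t=\alpha_t\cdot\xi$ and $|b_t|\le|\alpha_t|$. The displacement of the
uncounted modes is unitary and may be dropped. So
\[
\pi_h(\lambda\xi)=\|M_h(\lambda)\Omega\|^2,\qquad
M_h(\lambda)=\bigotimes_t\bra{k_t}\mathcal D(\lambda b_t),
\]
where $\mathcal D$ is the displacement operator, and $\Omega$ is the input
vacuum times the purified auxiliary state. Let $M(\lambda)$ send a vector to
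the direct sum of its images under the $M_h(\lambda)$, $h\in\mathcal H$. A
superscript $(p)$ will denote the coefficient of $\lambda^p$.

\emph{One block.} A block is a stretch of the cascade which stops at its
first click or at the end of the current zone. Given the past, let
$c_1,\dots,c_r$ be the modes that it counts if there is no click. Let
$b_1,\dots,b_r$ be their displacement coefficients, and suppose
$\sum_t|b_t|^2\le v$. Put
\[
\Gamma_t=\sum_{t'\le t}\bar b_{t'}c_{t'},\qquad
u_t=\sum_{t'\le t}|b_{t'}|^2,
\]
\[
V_t(\lambda)=e^{-\lambda^2u_t/2}\bra0_{\le t}e^{-\lambda\Gamma_t},
\]
where $\bra0_{\le t}$ is the vacuum of $c_1,\dots,c_t$. The outcome ``no
click'' has operator $V_r(\lambda)$. The outcome ``first click at $t$, with
one photon'' has operator $V_t(\lambda)(c_t+\lambda b_t)$. Let $B(\lambda)$
be the direct sum of these maps, or of any subset of them.

Let $\Pi_{t,p}$ project on exactly $p$ photons in $c_1,\dots,c_t$. Since
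$\Gamma_t$ is $\sqrt{u_t}$ times a normalized mode operator, for any vector
$\phi$
\begin{equation}\label{b1}
\Bigl\|\bra0_{\le t}\frac{\Gamma_t^p}{p!}\,\phi\Bigr\|
\le\frac{v^{p/2}}{\sqrt{p!}}\,\|\Pi_{t,p}\phi\| .
\end{equation}
Moreover
\begin{equation}\label{b2}
\sum_t\|\Pi_{t,p}\,c_t\phi\|^2\le(p+1)\,\|(\id-\Pi_{r,0})\phi\|^2 .
\end{equation}
Indeed the left side is the expectation of
$\sum_tc_t^\dagger c_t\Pi_{t,p+1}$, which is diagonal in the number basis.
In a number state at most one occupied mode brings the running total to
exactly $p+1$, and that mode holds at most $p+1$ photons.

Use~(\ref{b1}) for the no click term and for the terms $\lambda b_t$, and
use~(\ref{b1}) and~(\ref{b2}) for the terms $c_t$. The factors
$e^{-\lambda^2u_t/2}$ act diagonally on the outcomes, and their Taylor
coefficients are bounded by those of $e^{\lambda^2v/2}$. It follows that
$\|B^{(p)}\|$ is at most $v^{p/2}$ times the coefficient of $x^p$ in the
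entire function
\[
G(x)=e^{x^2/2}\sum_{p\ge0}\bigl(1+\sqrt{p+1}+x\bigr)\frac{x^p}{\sqrt{p!}} .
\]
Also $\|B^{(0)}\|\le1$, since $B^{(0)}$ is part of a measurement. With the
absolute constant $\gamma=G(1)\ge1$ we conclude that
\begin{equation}\label{block}
\|B^{(p)}\|\le(\gamma\sqrt v)^p\qquad(p\ge0).
\end{equation}
The same bound holds when the block depends on the earlier record, because
it then acts on a direct sum, one record at a time.

\emph{All blocks.} Write $M(\lambda)=B(\lambda)Z(\lambda)$. From now on $B$
is the single block formed by zone $z$, restricted to its click outcomes,
and it has $v=w$. The map $Z$ describes the earlier steps.

The steps with $W_t=0$ contribute to $Z$ a contraction independent of
$\lambda$. Zone $z+l$ has at most $l$ clicks. It is therefore a product of
$l+1$ blocks with $v=w\rho^l$, where empty blocks are the identity and the
last block keeps only its no click outcome. For $\rho\le1/4$,
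\[
\sum_{l\ge1}(l+1)\sqrt{w\rho^l}\le6\sqrt{\rho w}.
\]
Multiplying the power series and using~(\ref{block}) gives
\begin{equation}\label{all}
\|Z^{(p)}\|\le(6\gamma\sqrt{\rho w})^p,\qquad
\|M^{(p)}\|\le(4\gamma\sqrt w)^p .
\end{equation}

\emph{The leading term.} Put $\phi^{(p)}=M^{(p)}\Omega$. A record in
$\mathcal H$ has a click in zone $z$, so~(\ref{quiet}) gives
$\|\phi^{(0)}\|^2\le\rho$. Next,
\[
\phi^{(1)}=B^{(0)}Z^{(1)}\Omega+B^{(1)}Z^{(0)}\Omega .
\]
The first term has norm $O(\sqrt{\rho w})$ by~(\ref{all}). In the second,
the component of $B^{(1)}$ for a click at $t$ is
\[
b_t\bra0_{\le t}-\bra0_{\le t}\Gamma_tc_t .
\]
The part with $b_t$ produces a vector $y$ with components
$y_h=b_tM_{h^0}(0)\Omega$. Thus
\[
\|y_h\|^2=P_0(h^0)\,|\alpha_h\cdot\xi|^2,
\]
and $\|y\|^2\le w$ by~(\ref{mass}). By~(\ref{b1}) and~(\ref{b2}) with $p=1$,
the part with $\Gamma_tc_t$ has squared norm at most
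\[
2w\,P_0(N_z\ge1)\le2\rho w .
\]
Hence $\|\phi^{(1)}-y\|=O(\sqrt{\rho w})$.

Let $\pi_h^{(p)}(\xi)$ be the coefficient of $\lambda^p$ in
$\pi_h(\lambda\xi)$, which is the part of $\pi_h$ of degree $p$. We have
\[
\pi_h^{(2)}=\|\phi_h^{(1)}\|^2
+2\,\mathrm{Re}\langle\phi_h^{(0)},\phi_h^{(2)}\rangle .
\]
The Cauchy--Schwarz inequality and~(\ref{all}) now give
\begin{align}
\sum_h&\Bigl|\pi_h^{(2)}(\xi)-P_0(h^0)|\alpha_h\cdot\xi|^2\Bigr|\nonumber\\
&\le\|\phi^{(1)}-y\|\bigl(\|\phi^{(1)}\|+\|y\|\bigr)
+2\|\phi^{(0)}\|\|\phi^{(2)}\|\nonumber\\
&=O(\sqrt\rho\,w).\label{second}
\end{align}
Similarly, for $2\le p\le K$,
\begin{equation}\label{higher}
\sum_h|\pi_h^{(2p)}(\xi)|\le(2p+1)(4\gamma)^{2p}w^p=O(\rho w),
\end{equation}
where we used $w\le\rho$.

Finally, average~(\ref{second}) and~(\ref{higher}) over the unit ball of
$\xi$. On the finite dimensional space of polynomials of degree at most $2K$
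in $\xi$ and $\bar\xi$, the average modulus is a norm. It thus bounds every
coefficient, up to a constant that depends only on $K$ and $m$. So the same
estimates hold for the sums over $h$ of the moduli of the coefficients.

Insert them in~(\ref{normal}). The constant term is a multiple of the
identity and has no off-diagonal part. The polynomial $|\alpha_h\cdot\xi|^2$
gives $X(\alpha_h)$. All the rest, summed over $h$, is $O(\sqrt\rho\,w)$.
This proves~(\ref{key}).

\begin{thebibliography}{99}
\bibitem{cpsz} A. Carollo, G. M. Palma, C. Simon and A. Zeilinger,
Phys. Rev. A \textbf{64}, 022318 (2001); quant-ph/0102124.
\bibitem{vaidman} L. Vaidman and N. Yoran, Phys. Rev. A \textbf{59}, 116
(1999).
\bibitem{lcs} N. L\"utkenhaus, J. Calsamiglia and K.-A. Suominen,
Phys. Rev. A \textbf{59}, 3295 (1999).
\bibitem{bennett} C. H. Bennett et al., Phys. Rev. A \textbf{59}, 1070
(1999).
\bibitem{cp} A. Carollo and G. M. Palma, quant-ph/0106041.
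\bibitem{vll} P. van Loock and N. L\"utkenhaus, Phys. Rev. A \textbf{69},
012302 (2004); quant-ph/0304057.
\bibitem{tsl} M. Takeoka, M. Sasaki and N. L\"utkenhaus, Phys. Rev. Lett.
\textbf{97}, 040502 (2006); quant-ph/0603074.
\bibitem{klm} E. Knill, R. Laflamme and G. J. Milburn, Nature \textbf{409},
46 (2001).
\bibitem{grice} W. P. Grice, Phys. Rev. A \textbf{84}, 042331 (2011).
\bibitem{evl} F. Ewert and P. van Loock, Phys. Rev. Lett. \textbf{113},
140403 (2014).
\bibitem{kumar} A. Kumar, W. Roga, D. K. Mishra and M. Takeoka,
arXiv:2609.07319.
\bibitem{franson} J. D. Franson et al., Phys. Rev. Lett. \textbf{89},
137901 (2002).
\bibitem{lee} S.-W. Lee, K. Park, T. C. Ralph and H. Jeong,
Phys. Rev. Lett. \textbf{114}, 113603 (2015).
\bibitem{reiss} S. D. Rei{\ss} and P. van Loock, arXiv:2601.08820.
\bibitem{kwiat} P. G. Kwiat and H. Weinfurter, Phys. Rev. A \textbf{58},
R2623 (1998).
\bibitem{laha} P. Laha and P. van Loock, arXiv:2606.24591.
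\bibitem{cl} J. Calsamiglia and N. L\"utkenhaus, Appl. Phys. B \textbf{72},
67 (2001).
\bibitem{og} A. Olivo and F. Grosshans, Phys. Rev. A \textbf{98}, 042323
(2018); arXiv:1806.01243.
\bibitem{reck} M. Reck, A. Zeilinger, H. J. Bernstein and P. Bertani,
Phys. Rev. Lett. \textbf{73}, 58 (1994).
\bibitem{bleed} S. Bartolucci et al., arXiv:2106.13825.
\bibitem{gc} D. Gottesman and I. L. Chuang, Nature \textbf{402}, 390 (1999).
\bibitem{childs} A. M. Childs, D. Leung, L. Man\v{c}inska and M. Ozols,
Commun. Math. Phys. \textbf{323}, 1121 (2013); arXiv:1206.5822.
\end{thebibliography}

\end{document}
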